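\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Hardy--Littlewood--Sobolev constant]{The Hardy--Littlewood--Sobolev constant\\ off the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit formula for the best constant in the Hardy--Littlewood--Sobolev inequality on $\R^d$ which is correct up to a factor $\e^{O(1/d)}$, uniformly in all exponents $1<p<q<\infty$. The exact value is known only when $q=p'$, $p=2$ or $q=2$, and the standard upper bound for the other exponents turns out to be too large by a factor exponential in $d$. We also obtain explicit two-sided bounds for the second order Sobolev constant, and asymptotically sharp constants in the Stein--Weiss inequality.
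\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the best constant in the Hardy--Littlewood--Sobolev inequality for arbitrary exponents, and especially its dependence on the dimension.

Let $1<p<q<\infty$ and $\alpha=d(\frac1p-\frac1q)$. The Riesz potential $I_\alpha=(-\Delta)^{-\alpha/2}$ maps $L^p(\R^d)$ to $L^q(\R^d)$, and its norm $S(p,q,d)$ is the best constant in the Sobolev inequality $\|u\|_q\le S\|(-\Delta)^{\alpha/2}u\|_p$. For the analogous inequality with the gradient, Aubin~\cite{Aubin} and Talenti~\cite{Talenti} found the best constant for every $p$. Much less is known about $S(p,q,d)$. In 1983 Lieb~\cite{Lieb} proved that extremals exist, and computed $S(p,q,d)$ on the diagonal $q=p'$ and when $p=2$ or $q=2$. No other value is known. The standard upper bound in the remaining cases is that of~\cite[Theorem 4.3]{LL}. Ostrovsky and Sirota~\cite{OS} gave lower bounds for it in fixed dimension, aimed at the limits $p\to1$ and $q\to\infty$. Bruno, Peloso and Vallarino~\cite{BPV} reduced it to a simple expression in $p$ and $q$, up to a factor depending on $d$. Recently Lu~\cite{Lu} proved, for $2\le\alpha<d$, that the extremals are unique and can be approximated by iteration. These results leave open the size of $S(p,q,d)$ as a function of all three parameters.

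\smallskip

We answer this question, up to a factor which is always bounded and tends to $1$ as $d\to\infty$. Let $m'=m/(m-1)$ be the exponent conjugate to $m$, and set
\[
A_m=\bigg(\frac{m^{1/m}}{{m'}^{1/m'}}\bigg)^{1/2},\qquad
\Gamma^*(x)=\frac{\Gamma(x)}{\sqrt{2\pi}\,x^{x-1/2}\e^{-x}},\qquad
\frac1r=\frac1{p'}+\frac1q .
\]
We prove that $|\log (S(p,q,d)/M(p,q,d))|\le C/d$ with an absolute constant $C$, where
\begin{equation}\label{M}
M(p,q,d)=\Big(\frac{\e}{2\pi d}\Big)^{\frac\alpha2}\Big(\frac{A_p}{A_q}\Big)^{d+1}\Big(\frac{q-1}{p-1}\Big)^{\frac12}\,\frac{R(p,q,d)}{(pq+p'q')^{\frac{\alpha}{2d}}}
\end{equation}
and
\[
R(p,q,d)=\frac{\Gamma^*(\frac d{2r})\,\big[\Gamma^*(\frac{dr}{2q})\,\Gamma^*(\frac{dr}{2p'})\big]^{1/r}}{\Gamma^*(\frac d{2p})\,\Gamma^*(\frac d{2q'})}.
\]
The exponents may depend on $d$ in any way. If they are fixed, then $R=1+O_{p,q}(1/d)$ and the formula is elementary. We do not find the exact value of $S(p,q,d)$ in any new case; that problem remains open.

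The same method gives bounds with explicit numerical constants when $\alpha\ge2$. They take a closed form for the inequality $\|u\|_q\le S\|\Delta u\|_p$. The method also applies to the weighted inequality of Stein and Weiss~\cite{SW}.

\smallskip

Our starting point is classical. On radial functions $I_\alpha$ becomes a convolution on the line, which can be estimated by Young's inequality; see Lieb~\cite{Lieb} and Beckner~\cite{Beckner2}. We show that the bound given by the sharp form of Young's inequality~\cite{Beckner1,BL} is attained up to a factor $\e^{O(1/d)}$ when $\alpha$ is large or $d-\alpha\ge3$, and we evaluate it. The lower bound rests on the known duality between Young's inequality and entropy inequalities~\cite{DCT,CC}. The difficulty is that the convolution kernel is far from Gaussian in part of the range, so that Laplace's method does not apply uniformly. We control the kernel instead by a maximum principle for its logarithmic second derivative.

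\smallskip

Section~\ref{s:setting} contains the reduction to the line and two lemmas. The formula is proved in Section~\ref{s:main} and compared with the earlier bounds in Section~\ref{s:comparison}. Section~\ref{s:second} is devoted to the explicit bounds, and Section~\ref{s:weights} to power weights.

\section{Setting and Preliminaries}\label{s:setting}

Throughout, $d\ge1$ is an integer, $1<p<q<\infty$, and
\[
\delta=\frac1p-\frac1q=1-\frac1r,\qquad \A=A_pA_{q'}A_r .
\]
The letters $C$, $c$ and the symbols $\lesssim$, $\asymp$, $O$ refer to absolute constants, unless they carry a subscript indicating a dependence. We have $\A<1$ and $\A\asymp1$, and the sharp Young inequality on $\R$ reads~\cite{Beckner1,BL}
\begin{equation}\label{young}
\|k*F\|_q\le \A\,\|k\|_r\|F\|_p .
\end{equation}

Let $a,b,\alpha>0$ satisfy $a+b+\alpha=d$, and put $\lambda=a+b$. We write $\omega=2\pi^{d/2}/\Gamma(d/2)$ for the measure of the unit sphere, and recall that $I_\alpha$ is the convolution with $\gamma|x|^{-\lambda}$, where $\gamma=2^{-\alpha}\pi^{-d/2}\Gamma(\lambda/2)/\Gamma(\alpha/2)$. For $t\in\R$ define
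\[
K(t)=\gamma\int_{\mathbb S^{d-1}}(2\cosh t-2\xi_1)^{-\lambda/2}\dd\xi,\qquad k(t)=\e^{(a-b)t/2}K(t),
\]
and let $N$ be the norm of $F\mapsto k*F$ from $L^p(\R)$ to $L^q(\R)$. By duality, $N$ is invariant under
\begin{equation}\label{dual}
(p,q,a,b)\mapsto(q',p',b,a).
\end{equation}
In polar coordinates one finds, for $F\ge0$,
\begin{equation}\label{polar}
I_\alpha\big(|\cdot|^{b-d}F(\log|\cdot|)\big)(x)=|x|^{-a}\,(k*F)(\log|x|).
\end{equation}
By Riesz's rearrangement inequality, the norm of $I_\alpha$ can be computed on radial functions. Therefore, as in~\cite{Lieb},
\begin{equation}\label{reduction}
S(p,q,d)=\omega^{-\delta}N\qquad\text{when } a=d/q,\ b=d/p'.
\end{equation}
We keep $a$ and $b$ independent of $p$ and $q$ for use in Section~\ref{s:weights}.

Taking $F=1$ in~\eqref{polar} and using $I_\alpha I_b=I_{\alpha+b}$, we get
\[
\|k\|_1=H=H(a,b):=2^{-\alpha}\frac{\Gamma(a/2)\,\Gamma(b/2)}{\Gamma((a+\alpha)/2)\,\Gamma((b+\alpha)/2)}.
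\]
Hence $\int k(t)\e^{\zeta t}\dd t=H(a+\zeta,b-\zeta)$ for $-a<\zeta<b$. A comparison of Laplace transforms gives
\begin{equation}\label{factor}
k=H\,\kappa_a(-\,\cdot)*\kappa_b,\qquad
\kappa_a(t)=\frac{2\,\e^{-at}(1-\e^{-2t})^{\alpha/2-1}}{B(a/2,\alpha/2)}\,\mathbf 1_{(0,\infty)}(t),
\end{equation}
where $B$ is the Beta function. Each $\kappa_a$ is a probability density, with variance
\begin{equation}\label{variance}
\sum_{i\ge0}\big[(a+2i)^{-2}-(a+\alpha+2i)^{-2}\big]\le\lceil\alpha/2\rceil\,a^{-2}.
\end{equation}
If $\alpha\ge2$, then $\kappa_a$ and $\kappa_b$ are log-concave, and so is $k$.

We shall use the classical bounds $0<\log\Gamma^*(x)<1/(12x)$ and $0<(\log\Gamma^*)''(x)<1/(6x^3)$. Define
\[
g(x)=\tfrac1r\log\Gamma^*(rx)-\log\Gamma^*(x),\qquad j(x)=\log\Gamma^*(x)-x(\log\Gamma^*)'(x).
\]
Then $g(x)=-\int_{1-\delta}^1j(x/u)\dd u$. Moreover $j(\infty)=0$, $|j'(x)|\le1/(6x^2)$, and $j(x)=\frac12\log(1+1/x)+O(1)$. Since $\int_{1-\delta}^1|\log u|\dd u\le\delta$, it follows that for $x,y>0$
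\begin{equation}\label{g}
|g(x)|\le\frac\delta{6x},\qquad |g(x)-g(y)|\le\frac\delta6\Big|\frac1x-\frac1y\Big|,\qquad g(x)=-\frac\delta2\log\Big(1+\frac1x\Big)+O(\delta).
\end{equation}

For a random variable $T$ with density $f_T$, the entropy and the Fisher information are $h(T)=-\int f_T\log f_T$ and $\I(T)=\int (f_T')^2/f_T$. The quantities
\[
D(T)=\tfrac12\log(2\pi\e\Var T)-h(T)\ge0,\qquad J(T)=\I(T)\Var T\ge1
\]
are invariant under affine maps of $T$. If $G$ is Gaussian and independent of $T$, then de Bruijn's identity and Stam's inequality (see~\cite{DCT}) give
\begin{equation}\label{stam}
h(T+G)-h(T)\le\tfrac12\log\big(1+\I(T)\Var G\big).
\end{equation}
The following lemma is a converse to~\eqref{young}.

\begin{lemma}\label{l:entropy}
If $a\le b$, then
\begin{equation}\label{lower1}
N\ge\A H a^\delta\big(2\pi\e(\alpha+2)\big)^{-\delta/2}.
\end{equation}
If $\alpha\ge2$ and $T$ has density $k^r/\|k\|_r^r$, then
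\begin{equation}\label{lower2}
N\ge\A\|k\|_r\exp\Big(-\delta\min\Big\{D(T),\ \frac{pr}{2q}\,(J(T)-1)\Big\}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ have density either $k/H$ or $k^r/\|k\|_r^r$, and let $v=\Var T$. Let $G$ be an independent Gaussian variable with variance $r^2v/(p'q\delta)$, and put
\[
X=G-\frac r{p'}T,\qquad Z=X+T=G+\frac rqT.
\]
Then $\Var X=rv/(pp'\delta)$ and $\Var Z=rv/(qq'\delta)$. Since $\frac1p+\frac1{q'}=1+\delta$ and $A_r^2=r^{1/r}\delta^\delta$, this gives
\[
\frac{\Var G}{(\Var X)^{1/p}(\Var Z)^{1/q'}}=\A^2v^{-\delta}.
\]
The functions $f_X^{1/p}$ and $f_Z^{1/q'}$ have norm one in $L^p$ and $L^{q'}$. Thus
\[
N\ge\iint f_X(x)^{1/p}k(t)f_Z(x+t)^{1/q'}\dd x\dd t=\E\,\frac{f_X(X)^{1/p}\,k(T)\,f_Z(Z)^{1/q'}}{f_T(T)f_G(G)}.
\]
By Jensen's inequality, and since $D(Z)\ge0$ and $1/p\ge\delta$,
\begin{align*}
\log N&\ge\E\log\frac{k(T)}{f_T(T)}+h(G)-\frac{h(X)}p-\frac{h(Z)}{q'}\\
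&\ge\E\log\frac{k(T)}{f_T(T)}+\log\A-\frac\delta2\log(2\pi\e v)+\delta D(X).
\end{align*}
If $f_T=k/H$, the expectation equals $\log H$, and $v\le(\alpha+2)/a^2$ by~\eqref{factor} and~\eqref{variance}. This proves~\eqref{lower1}.

In the other case the expectation equals $\log\|k\|_r+\delta h(T)$, so that
\[
\log N\ge\log(\A\|k\|_r)-\delta\big(D(T)-D(X)\big).
\]
Of course $D(T)-D(X)\le D(T)$. Moreover $-p'X/r$ is the sum of $T$ and an independent Gaussian of variance $\varepsilon v$, where $\varepsilon=p'/(q\delta)$. By~\eqref{stam},
\[
D(T)-D(X)\le\frac12\log\frac{1+\varepsilon J(T)}{1+\varepsilon}\le\frac{\varepsilon}{2(1+\varepsilon)}(J(T)-1).
\]
Since $\varepsilon/(1+\varepsilon)=pr/q$, we obtain~\eqref{lower2}.
\end{proof}

Note that the last identity shows that $pr/q<1$. The second lemma describes the shape of $k$. For $-a<z<b$ define $Q(z)$ and $\sigma>0$ by
\begin{equation}\label{Q}
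\frac1{Q(z)}=\frac\alpha2\bigg(\frac1{(a+z)(a+z+\alpha)}+\frac1{(b-z)(b-z+\alpha)}\bigg),\qquad\sigma^2=\frac1{Q(0)}.
\end{equation}
If $a\le b$, then
\begin{equation}\label{sigma}
\frac{a(a+\alpha)}\alpha\le\frac1{\sigma^2}\le\frac{2a(a+\alpha)}\alpha .
\end{equation}

\begin{lemma}\label{l:riccati}
Let $\alpha\ge10$ and $\psi=\log(\|k\|_\infty/k)$. Then $\psi'$ is an increasing diffeomorphism of $\R$ onto $(-a,b)$, and the function $P$ defined by $\psi''=P(\psi')$ satisfies
\[
\frac{\alpha-2}{\alpha+2}\,Q\le P\le\frac{\alpha}{\alpha-4}\,Q .
\]
\end{lemma}

\begin{proof}
Put $\ell=\lambda/2$, $\mu=\alpha-2$ and $n=\ell(\ell+\mu)$. Up to a constant factor, $K(t)=U_0(\cosh t)$, where
\[
U_i(x)=\int_{-1}^1(x-u)^{-\ell-i}(1-u^2)^{(d-3)/2}\dd u .
\]
Since $\alpha>7$, these integrals are continuous on $[1,\infty)$ for $i\le3$, so $K\in C^3(\R)$. By integrating the derivative in $u$ of $(x-u)^{-\ell-1}(1-u^2)^{(d-1)/2}$ we get
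\[
(\ell+1)(1-x^2)U_2+(1-\mu)xU_1+(\ell+\mu)U_0=0,
\]
that is, $K''-\mu K'\coth t=nK$. Hence the odd function $y=-K'/K=\ell\,(U_1/U_0)\sinh t$ satisfies, for $t>0$,
\begin{equation}\label{ric}
y'=y^2+\mu y\coth t-n,\qquad y''=(2y+\mu\coth t)y'-\frac{\mu y}{\sinh^2t}.
\end{equation}
Also $y'(0)>0$, and $y>0$ on $(0,\infty)$. By~\eqref{ric}, $y''<0$ at every $t>0$ where $y'\le0$. If there were such a point, $y'$ would be negative and decreasing after it, and $y$ would become negative. Thus $y'>0$ everywhere.

Next, $\e^{\ell t}K(t)$ is a multiple of the mean of $|x|^{-\lambda}$ on the sphere of radius $\e^{-t}$ centred at a unit vector. For large $t$ this mean is a convergent power series in $\e^{-2t}$, beginning with $1-\frac{\lambda\mu}{2d}\e^{-2t}$. Therefore $y\to\ell$ and $y'/(\ell-y)\to2$ as $t\to\infty$. Since $z=\psi'$ satisfies $a+z=\ell+y$ and $b-z=\ell-y$, the first assertion follows.

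In the rest of the proof we regard $P=y'$ as an even function of $y\in(-\ell,\ell)$. Eliminating $t$ from~\eqref{ric} gives
\begin{equation}\label{Peq}
yP\frac{\mathrm dP}{\mathrm dy}=\Big(1-\frac1\mu\Big)P^2+\Big(n+y^2-\frac{2(n-y^2)}\mu\Big)P-(n+y^2)\widetilde Q,
\end{equation}
where
\[
\widetilde Q=\frac{(n-y^2)^2-\mu^2y^2}{\mu(n+y^2)}=\frac{(\ell+y)(\ell+y+\mu)(\ell-y)(\ell-y+\mu)}{\mu(n+y^2)}.
\]
This is the function~\eqref{Q} with $\mu$ in place of $\alpha$, so $1\le\widetilde Q/Q\le\alpha/\mu$. Also $\widetilde Q/(\ell-y)\to2$ as $y\to\ell$. Hence $\rho=P/\widetilde Q$ is continuous on $[0,\ell]$, with $\rho(\ell)=1$.

If $\rho$ attains its maximum or its minimum at $y\in[0,\ell)$, then $y\rho'(y)=0$. At such a point~\eqref{Peq} becomes
\[
(1-e_1)\rho+e_2\rho^2=1,\qquad e_1=\frac{2(n-y^2)}{\mu(n+y^2)},\qquad e_2=\frac{(1-1/\mu)\widetilde Q-y\widetilde Q'}{n+y^2}.
\]
We have $y^2\le n$, $\mu^2y^2\le n^2$ and $\widetilde Q\le(n+y^2)/\mu$. Thus $0\le e_1\le2/\mu$, and
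\[
0\le-y\widetilde Q'=\frac{2y^2\big(2(n-y^2)+\mu^2\big)}{\mu(n+y^2)}+\frac{2y^2\widetilde Q}{n+y^2}\le\frac{3(n+y^2)}\mu,
\]
whence $0\le e_2\le4/\mu$. It follows that $\mu/(\mu+4)\le\rho\le\mu/(\mu-2)$ at that point, and therefore on all of $[0,\ell]$.
\end{proof}

\section{The Hardy--Littlewood--Sobolev constant}\label{s:main}

In this section we prove the result announced in the introduction, with $M(p,q,d)$ as in~\eqref{M}.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that, for all $d\ge1$ and all $1<p<q<\infty$,
\[
\e^{-C/d}M(p,q,d)\le S(p,q,d)\le\e^{C/d}M(p,q,d).
\]
\end{theorem}

We deduce it from a comparison of $N$ with
\begin{equation}\label{N0}
N_0=\A H\,r^{-\frac1{2r}}(2\pi\sigma^2)^{-\delta/2}\exp\big(g(a/2)+g(b/2)-g(\lambda/2)\big).
\end{equation}
Observe that $\A\,r^{-1/(2r)}=\delta^{\delta/2}A_p/A_q$, and that $N_0$ is invariant under~\eqref{dual}.

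\begin{proposition}\label{p:line}
There is an absolute constant $\alpha_0\ge10$ such that the following holds whenever $a\le b$ and $\delta\le\alpha/d$.
\begin{itemize}
\item[(i)] If $\alpha\ge\alpha_0$, then $|\log(N/N_0)|\lesssim\dfrac\delta\alpha+\dfrac{\delta p}{qa}$.
\item[(ii)] If $\alpha<\alpha_0$, then $N_0=\A Ha^\delta\e^{O(\delta/\alpha)}$ and $N\ge\e^{-C\delta/\alpha}N_0$. If in addition $\lambda\ge3$, then $N\le\e^{C\delta/\alpha}N_0$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $a=d/q$ and $b=d/p'$, so that $a+\alpha=d/p$, $b+\alpha=d/q'$ and $\lambda=d/r$. Then $\delta/(2\pi\sigma^2)=d/(\pi(pq+p'q'))$. By the definition of $\Gamma^*$,
\[
\omega=\Big(\frac d\pi\Big)^{\frac12}\Big(\frac{2\pi\e}d\Big)^{\frac d2}\frac1{\Gamma^*(d/2)},\qquad
H=\Big(\frac\e d\Big)^\alpha\Big(\frac{A_p}{A_q}\Big)^d\Big(\frac{q-1}{p-1}\Big)^{\frac12}\frac{\Gamma^*(a/2)\,\Gamma^*(b/2)}{\Gamma^*(\frac d{2p})\,\Gamma^*(\frac d{2q'})}.
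\]
Substituting in~\eqref{N0}, we find
\[
\omega^{-\delta}N_0=\Gamma^*(d/2)^{2\delta-1}M(p,q,d)=\e^{O(1/d)}M(p,q,d).
\]
By~\eqref{reduction}, it suffices to show that $N=\e^{O(1/d)}N_0$. By~\eqref{dual} we may assume $a\le b$, that is, $q\ge p'$. Since $\delta/\alpha=1/d$ and $\delta p/(qa)=\delta p/d\le1/d$, Proposition~\ref{p:line} gives what we need, except for the upper bound when $\alpha<\alpha_0$ and $\lambda<3$.

In this last case $d$ is bounded. The upper bound of~\cite[Theorem 4.3]{LL}, in the form given in~\cite[Section 4]{BPV}, states that $S(p,q,d)\le C_d\,q^{1/p'}/(p-1)$ for $q\ge p'$. On the other hand $x\Gamma(x)\asymp1$ on bounded intervals, so by (ii)
\[
N_0\asymp Ha^\delta\asymp\frac{(a+\alpha)(b+\alpha)}{ab}\,q^{-\delta}=\frac{q^{1/r}}{q'(p-1)}\ge\frac{q^{1/p'}}{2(p-1)}.
\]
Thus $N\lesssim N_0$, which is enough since $d$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:line}]
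We begin with (i). The implicit constants in this part do not depend on $\alpha_0$, which we enlarge finitely many times. Let $\psi$ and $P$ be as in Lemma~\ref{l:riccati}. We compare $k$ with $L=\e^{-\psi_0}$, where $\psi_0(0)=\psi_0'(0)=0$ and
\[
\psi_0''=P_0(\psi_0'),\qquad P_0(z)=\sigma^{-2}(1+z/a)(1-z/b).
\]
Let $T$ have density $k^r/\|k\|_r^r$. We claim that
\begin{align}
J(T)-1&\lesssim\frac1{ra}+\frac1\alpha,\label{claim1}\\
\log\frac{\|k\|_r}{\|k\|_1}&=\log\frac{\|L\|_r}{\|L\|_1}+O\Big(\frac\delta\alpha\Big).\label{claim2}
\end{align}
Let us first see that the claims imply (i). By~\eqref{young}, \eqref{lower2}, \eqref{claim1} and $pr/q<1$,
\[
0\le\log\frac{\A\|k\|_r}N\lesssim\frac{\delta p}{qa}+\frac\delta\alpha .
\]
To evaluate the norms of $L$, put
\[
\theta=\frac{2ab\sigma^2}\lambda=\frac\alpha\lambda\Big(\frac b{a+\alpha}+\frac a{b+\alpha}\Big).
\]
As $a\le b$, we have $\theta\ge\alpha/(2(a+\alpha))$ and $0\le1-\theta\le2a/(a+\alpha)$, hence $0\le1/\theta-1\le4a/\alpha$. In the variable $z=\psi_0'$ we have $L=(1+z/a)^{\theta a/2}(1-z/b)^{\theta b/2}$ and $\mathrm dt=\mathrm dz/P_0(z)$. Thus $\int L^s$ is a Beta integral, namely
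\[
\int_\R L^s\dd t=\Big(\frac{2\pi\sigma^2}s\Big)^{1/2}\frac{\Gamma^*(s\theta a/2)\,\Gamma^*(s\theta b/2)}{\Gamma^*(s\theta\lambda/2)}.
\]
Consequently
\[
\frac{\|L\|_r}{\|L\|_1}=r^{-\frac1{2r}}(2\pi\sigma^2)^{-\delta/2}\exp\big(g(\theta a/2)+g(\theta b/2)-g(\theta\lambda/2)\big).
\]
By~\eqref{g}, $|g(\theta x)-g(x)|\lesssim\delta/\alpha$ for $x\ge a/2$. Hence~\eqref{claim2} gives $\A\|k\|_r=\e^{O(\delta/\alpha)}N_0$, and (i) follows.

\smallskip

Both claims use the following observation. Let $\varphi$ be $\psi$ or $\psi_0$, let $W(u)$ be the length of the interval $\{\varphi<u\}$, and let $Z(s)=\int\e^{-s\varphi}\dd t$. Then
\begin{equation}\label{layer}
Z(s)=\int_0^\infty W(u/s)\,\e^{-u}\dd u,\qquad -sZ'(s)=\int_0^\infty W(u/s)(u-1)\,\e^{-u}\dd u .
\end{equation}
Since $\varphi$ is convex, $W$ is increasing and concave. Thus $W(u/s)\le(1+u)W(1/s)$ and $Z(s)\ge W(1/s)/\e$, so that
\begin{equation}\label{moment}
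\int_0^\infty(1+u)^2\,W(u/s)\,\e^{-u}\dd u\lesssim Z(s).
\end{equation}
In particular $\int(s\varphi)^2\e^{-s\varphi}\dd t=\int_0^\infty W(u/s)(u^2-2u)\e^{-u}\dd u\lesssim Z(s)$.

\smallskip

\emph{Proof of~\eqref{claim1}.} Let $t_0$ be the zero of $\psi$. Write $x=T-t_0$ and $z=\psi'(T)$, and abbreviate $\psi(T)$ to $\psi$. We have just seen that $\E\psi^2\lesssim r^{-2}$. Put
\[
\eta=\frac1{r\sigma^2a^2}\le\frac2{ra}+\frac2\alpha,
\]
where we used~\eqref{sigma}. The variable $z$ is bounded, $\I(T)=r^2\,\E z^2$, and integration by parts gives
\begin{equation}\label{ibp}
\E z=0,\qquad r\,\E[xz]=1,\qquad r\,\E z^2=\E P(z),\qquad r\,\E z^4=3\,\E[z^2P(z)].
\end{equation}
By Lemma~\ref{l:riccati} and~\eqref{sigma},
\begin{equation}\label{Pupper}
P(z)\le\frac4\alpha(a+z)(a+z+\alpha)\lesssim\sigma^{-2}\Big(1+\frac{z^2}{a^2}\Big),
\end{equation}
and
\begin{equation}\label{Pcentre}
\sigma^2P(z)\asymp1,\qquad\sigma^2P(z)=1+O\Big(\frac{|z|}a+\frac1\alpha\Big)\qquad\text{if }|z|\le\frac a2 .
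\end{equation}
The first inequality in~\eqref{Pupper} and~\eqref{ibp} give $r\,\E z^2\le4\sigma^{-2}+(4/\alpha)\E z^2$. Hence $\E z^2\lesssim1/(r\sigma^2)$.

By~\eqref{Pcentre} and the monotonicity of $\psi'$, we have $|z|\gtrsim\min(|x|/\sigma^2,a)$. Integrating, $\psi\gtrsim\min(x^2/\sigma^2,a|x|)$, that is,
\begin{equation}\label{xbound}
|x|\lesssim\sigma\sqrt\psi+\psi/a .
\end{equation}
Therefore $\Var T\le\E x^2\lesssim(1+\eta)\sigma^2/r$, and $J(T)\lesssim1+\eta$. This proves~\eqref{claim1} unless $\eta$ is smaller than a suitable absolute constant, as we now assume.

By~\eqref{ibp} and~\eqref{Pupper}, $\E z^4\le C(r\sigma^2)^{-2}+C\eta\,\E z^4$, and so $\E z^4\lesssim(r\sigma^2)^{-2}$. Moreover
\[
\Big|z-\frac x{\sigma^2}\Big|\lesssim\frac{z^2}a+\frac{|z|}\alpha+\frac\psi{a\sigma^2}.
\]
Indeed, if $|z|\le a/2$ this follows from $x=\int_0^z\mathrm d\zeta/P(\zeta)$ and~\eqref{Pcentre}. If $|z|>a/2$, then $|z|\le2z^2/a$ and $\psi=\int_0^z\zeta\dd\zeta/P(\zeta)\gtrsim a^2\sigma^2$, so that $|x|\lesssim\psi/a$ by~\eqref{xbound}. Taking second moments,
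\[
\E\Big(z-\frac x{\sigma^2}\Big)^2\lesssim\frac{\eta+\alpha^{-2}}{r\sigma^2}.
\]
By the first two identities in~\eqref{ibp}, the squared $L^2$ distance of $rz$ from the affine functions of $T$ is $\I(T)-1/\Var T$. Hence
\[
J(T)-1\le r^2\,\Var T\;\E\Big(z-\frac x{\sigma^2}\Big)^2\lesssim\eta+\alpha^{-2},
\]
and~\eqref{claim1} is proved.

\smallskip

\emph{Proof of~\eqref{claim2}.} A computation gives
\[
m(z):=\frac{P_0(z)}{Q(z)}=\frac\alpha{\theta\lambda}\Big(\frac d{a+\alpha+z}+\frac d{b+\alpha-z}-2\Big),\qquad m(0)=1.
\]
Since $\alpha/\theta\le2(a+\alpha)$ and $b+\alpha\ge d/2$,
\[
|m'(0)|=\frac{\alpha d\,(b-a)(d+\alpha)}{\theta\lambda(a+\alpha)^2(b+\alpha)^2}\le\frac{16}{a+\alpha}.
\]
Let $z\in(-a,b)$ with $|z|\le(a+\alpha)/2$. Then $|m''(z)|\lesssim d/(\lambda(a+\alpha)^2)$. Also $a+|z|\le\min(\lambda,\frac32(a+\alpha))$, whence $d(a+|z|)\le3\lambda(a+\alpha)$. By Taylor's formula and Lemma~\ref{l:riccati},
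\begin{equation}\label{eps}
\varepsilon(z):=\frac{P_0(z)}{P(z)}-1=m'(0)z+O\Big(\chi(z)+\frac1\alpha\Big),\qquad\chi(z):=\frac{z^2}{(a+|z|)(a+\alpha)}.
\end{equation}
The function $\chi$ increases with $|z|$, and $\chi(z)\le|z|/(a+\alpha)$. Thus $|\varepsilon(z)|\le\frac12$ for $|z|\le c_1(a+\alpha)$, where $c_1\le\frac12$ is a small absolute constant.

For $\tau\in[0,1]$ define $P_\tau$ on $(-a,b)$ by $1/P_\tau=(1+\tau\varepsilon)/P_0$, so that $P_1=P$. Given $u>0$, let $z_-<0<z_+$ be the two solutions of
\begin{equation}\label{level}
\int_0^{z}\frac{\zeta\dd\zeta}{P_\tau(\zeta)}=u,\qquad\text{and set}\qquad W_\tau(u)=\int_{z_-}^{z_+}\frac{\mathrm d\zeta}{P_\tau(\zeta)},\qquad z_*=\max|z_\pm| .
\end{equation}
Then $W_0(u)$ and $W_1(u)$ are the lengths of $\{\psi_0<u\}$ and $\{\psi<u\}$. Differentiating~\eqref{level} in $\tau$, we get
\begin{equation}\label{dW}
\partial_\tau W_\tau(u)=\int_{z_-}^{z_+}\frac{\Lambda(\zeta)\,\varepsilon(\zeta)}{P_0(\zeta)}\dd\zeta,
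\end{equation}
where $\Lambda(\zeta)=1-\zeta/z_+$ for $\zeta\ge0$ and $\Lambda(\zeta)=1-\zeta/z_-$ for $\zeta\le0$.

We have $P_0(z)\le2(a+|z|)/\theta\le4(a+|z|)(a+\alpha)/\alpha$. Hence the first integral in~\eqref{level} is at least $\alpha\chi(z)/16$ when $|z|\le c_1(a+\alpha)$. At $|z|=c_1(a+\alpha)$ we have $\chi(z)\ge c_1^2/(1+c_1)$. So there is an absolute constant $c_2>0$ such that
\begin{equation}\label{zstar}
z_*\le c_1(a+\alpha)\quad\text{and}\quad\chi(z_*)\le16u/\alpha\qquad\text{whenever }u\le c_2\alpha .
\end{equation}
For these $u$ we have $P_\tau\asymp P_0$ on $[z_-,z_+]$, and we show that
\begin{equation}\label{cancel}
\frac1{a+\alpha}\bigg|\int_{z_-}^{z_+}\frac{\Lambda(\zeta)\,\zeta}{P_0(\zeta)}\dd\zeta\bigg|\lesssim\Big(\chi(z_*)+\frac1\alpha\Big)W_\tau(u).
\end{equation}
If $z_*\ge a/2$, this holds because $z_*/(a+\alpha)\le3\chi(z_*)$. If $z_*<a/2$, then on $[z_-,z_+]$ both $1/(\sigma^2P_0)$ and $1/(\sigma^2P_\tau)$ are comparable to $1$ and equal to $1+O(z_*/a+1/\alpha)$. Thus $W_\tau(u)\gtrsim\sigma^2z_*$, and~\eqref{level} gives $|z_+^2-z_-^2|\lesssim z_*^2(z_*/a+1/\alpha)$. Since $\int\Lambda(\zeta)\zeta\dd\zeta=(z_+^2-z_-^2)/6$, the integral in~\eqref{cancel} is $O(\sigma^2z_*^2(z_*/a+1/\alpha))$. This proves~\eqref{cancel}.

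By~\eqref{eps} and~\eqref{dW}--\eqref{cancel}, $|\partial_\tau\log W_\tau(u)|\lesssim(1+u)/\alpha$ for $u\le c_2\alpha$. Therefore
\begin{equation}\label{widths}
|W_1(u)-W_0(u)|\lesssim\frac{1+u}\alpha\,W_0(u)
\end{equation}
for these $u$. The same bound holds for $u>c_2\alpha$, because by concavity
\[
W_i(u)\le\frac u{c_2\alpha}W_i(c_2\alpha)\lesssim\frac u\alpha W_0(u),\qquad i=0,1.
\]
Let $Z_0$ and $Z_1$ be the functions~\eqref{layer} associated with $\psi_0$ and $\psi$, and let $s\ge1$. By~\eqref{layer}, \eqref{moment} and~\eqref{widths}, both $Z_1-Z_0$ and $s(Z_1'-Z_0')$ are $O(Z_0/\alpha)$, while $sZ_0'=O(Z_0)$. Thus $w=\log(Z_1/Z_0)$ satisfies $|w(s)|+s|w'(s)|\lesssim1/\alpha$. It follows that $u\mapsto u\,w(1/u)$ has derivative $O(1/\alpha)$ on $[1-\delta,1]$. Hence $\frac1rw(r)-w(1)=O(\delta/\alpha)$, which is~\eqref{claim2}.

\smallskip

It remains to prove (ii). Now $\alpha_0$ is fixed and $\alpha<\alpha_0$, so $1+|\log\alpha|\lesssim1/\alpha$. We have $\frac1r\log r\le\delta$ and $b\le\lambda\le2b$. Hence, by~\eqref{g} and~\eqref{sigma},
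\[
N_0=\A Ha^\delta\Big(\frac{a+\alpha}{\alpha(1+a)}\Big)^{\delta/2}\e^{O(\delta)}=\A Ha^\delta\,\e^{O(\delta/\alpha)},
\]
since the fraction lies between $1$ and $1/\alpha$. The lower bound for $N$ then follows from~\eqref{lower1}.

Suppose finally that $\lambda\ge3$, and let $s=1+\alpha/3$. For $x>0$ and bounded $y>0$ we have $B(x,y)\asymp(\frac1x+\frac1y)(1+x)^{-y}$. Thus
\[
\int\kappa_a^s=\frac{2^{s-1}B\big(sa/2,\ \alpha(1+\alpha)/6\big)}{B(a/2,\alpha/2)^s}\asymp\Big(\frac{a\alpha(1+a)}{a+\alpha}\Big)^{\alpha/3}\lesssim a^{\alpha/3}.
\]
Since $r-1=\delta/(1-\delta)\le\alpha/\lambda\le s-1$, H\"older's inequality gives $\|\kappa_a\|_r\le(\int\kappa_a^s)^{3\delta/\alpha}\le\e^{C\delta/\alpha}a^\delta$. By~\eqref{young} and~\eqref{factor}, $N\le\A H\|\kappa_a\|_r\le\e^{C\delta/\alpha}N_0$.
\end{proof}

\section{Comparison with the known bounds}\label{s:comparison}

We now measure the earlier upper bounds against Theorem~\ref{t:main}. In our notation, \cite[Theorem 4.3]{LL} states that $S(p,q,d)\le\widetilde S(p,q,d)$, where
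\[
\widetilde S(p,q,d)=\frac\gamma\delta\Big(\frac\omega d\Big)^{1/r}\frac1{pq'}\bigg[\Big(\frac{p'}r\Big)^{1/r}+\Big(\frac qr\Big)^{1/r}\bigg].
\]
When $p<2<q$ one can also factor $I_\alpha$ through $L^2$, and bound $S(p,q,d)$ by the product $S(p,2,d)\,S(2,q,d)$ of two of Lieb's exact constants.

\begin{proposition}\label{p:compare}
Let $d\to\infty$.
\begin{itemize}
\item[(i)] If $p$ and $\alpha$ are fixed, then
\[
S(p,q,d)=\Big(\frac{pp'}{2\pi\e d}\Big)^{\alpha/2}\big(1+O_{p,\alpha}(1/d)\big),\qquad\text{while}\qquad\widetilde S(p,q,d)\to\frac{(4\pi\e)^{-\alpha/2}}{\Gamma(1+\alpha/2)}.
\]
\item[(ii)] If $p$ and $q$ are fixed, then $\big(\widetilde S(p,q,d)/S(p,q,d)\big)^{1/d}\to1/\A>1$.
\item[(iii)] If $p<2<q$ are fixed and $q\ne p'$, then $S(p,2,d)\,S(2,q,d)/S(p,q,d)$ tends to a limit larger than $1$.
\end{itemize}
\end{proposition}

\begin{proof}
In all three cases $R=1+O(1/d)$, with a constant depending on the fixed parameters. Note that
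\[
\gamma\omega=\frac{2^{1-\alpha}\Gamma(\lambda/2)}{\Gamma(\alpha/2)\Gamma(d/2)},\qquad\omega^{1/d}\sim\Big(\frac{2\pi\e}d\Big)^{1/2}.
\]
The derivative of $2\log A_m$ with respect to $1/m$ is $\log(mm')-2$. Hence in case (i) we have $(A_p/A_q)^{d+1}=(pp'/\e^2)^{\alpha/2}(1+O_{p,\alpha}(1/d))$, which gives the formula for $S$. In the same case $r\to1$ and $q\to p$, so $\widetilde S\sim\gamma\omega^{1-\delta}/\alpha$, and Stirling's formula gives the stated limit.

In case (ii), Stirling's formula gives $\widetilde S^{1/d}\sim(\e/(2\pi d))^{\delta/2}/A_r$, whereas $S^{1/d}\sim(\e/(2\pi d))^{\delta/2}A_pA_{q'}$.

In case (iii), put $\delta_1=\frac1p-\frac12$ and $\delta_2=\frac12-\frac1q$. By Theorem~\ref{t:main}, the limit is
\[
(pq+p'q')^{\delta/2}(2pp')^{-\delta_1/2}(2qq')^{-\delta_2/2}.
\]
Since $\delta(pq+p'q')=2\delta_1pp'+2\delta_2qq'$ and $pp'\ne qq'$, the inequality of the arithmetic and geometric means shows that it exceeds $1$.
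\end{proof}

\begin{remark}
The order $1/d$ of the error in Theorem~\ref{t:main} cannot be improved for the formula~\eqref{M}. Indeed, as $q=p'\to2$, Lieb's constant tends to $1$, while $M(p,q,d)\to\Gamma^*(d/2)=1+1/(6d)+O(d^{-2})$. The formula appears to be accurate in low dimensions as well. For $(p,q,d)=(\frac43,4,1)$, $(\frac65,6,3)$ and $(2,10,5)$, where $S$ is known, the ratio $S/M$ is about $0.98$, $1.01$ and $0.98$.
\end{remark}

\section{A second order Sobolev inequality}\label{s:second}

The constant $C$ in Theorem~\ref{t:main} is not explicit. When $\alpha\ge2$, Lemma~\ref{l:entropy} yields fully explicit bounds, whose ratio never exceeds $\sqrt{2\pi/\e}<1.53$. For this we need the theorem of Melbourne, Nayar and Roberto~\cite[Theorem 1.1]{MNR} that $h(T)\ge\frac12\log\Var T+1$ whenever $T$ has a log-concave density.

\begin{theorem}\label{t:explicit}
Let $\alpha=d\delta\ge2$, $a=d/q$, $b=d/p'$, and $Y=\omega^{-\delta}\A\|k\|_r$. Then
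\[
\Big(\frac\e{2\pi}\Big)^{\alpha/(2d)}Y\le S(p,q,d)\le Y .
\]
In particular, if $d\ge3$, $1<p<d/2$ and $q=dp/(d-2p)$, then the best constant in the inequality $\|u\|_q\le S\|\Delta u\|_p$ lies between $(\e/2\pi)^{1/d}\,Y$ and
\[
Y=\frac{A_pA_{q'}A_{d/(d-2)}}{(d-2)\,\omega^{2/d}}\bigg(\frac{(d-2)^2\,p'q}{d^3}\bigg)^{1-2/d}.
\]
\end{theorem}

\begin{proof}
The upper bound follows from~\eqref{young} and~\eqref{reduction}. Since $k^r$ is log-concave, the result just quoted gives $D(T)\le\frac12\log(2\pi/\e)$ in~\eqref{lower2}, and the lower bound follows. If $\alpha=2$, then~\eqref{factor} gives $k(t)=\lambda^{-1}\min(\e^{at},\e^{-bt})$. Hence $\|k\|_r=\lambda^{-1}(\lambda/(rab))^{1/r}$, with $\lambda=d-2$ and $r=d/(d-2)$.
\end{proof}

\section{The case of power weights}\label{s:weights}

We conclude with the Stein--Weiss inequality~\cite{SW}. Let $0\le\beta_1<d/q$ and $0\le\beta_2<d/p'$, and put
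\[
a=\frac dq-\beta_1,\qquad b=\frac d{p'}-\beta_2,\qquad\alpha=d\delta+\beta_1+\beta_2 .
\]
Denote by $S_\beta$ the norm of $f\mapsto|x|^{-\beta_1}I_\alpha(|\cdot|^{-\beta_2}f)$ from $L^p(\R^d)$ to $L^q(\R^d)$. In the limiting case $p=q$ this norm equals $H(a,b)$; see Herbst~\cite{Herbst} and Beckner~\cite{Beckner2}. For $p<q$ extremals exist~\cite{Lieb}, but $S_\beta$ is known only for special values of the parameters.

\begin{theorem}\label{t:weights}
Let $1<p<q<\infty$, let $\sigma$ be as in~\eqref{Q}, and assume that $a+b\ge3$. Then
\[
S_\beta=\frac{A_p}{A_q}\,H(a,b)\,\Big(\frac\delta{2\pi\sigma^2\omega^2}\Big)^{\delta/2}\exp\Big(O\Big(\frac1d+\frac\delta a+\frac\delta b\Big)\Big),
\]
where the implicit constant is absolute.
\end{theorem}

\begin{proof}
Both weights and the Riesz kernel are symmetric decreasing. By the rearrangement inequality of Brascamp, Lieb and Luttinger~\cite{BLL}, the norm can therefore be computed on radial functions, and~\eqref{polar} gives $S_\beta=\omega^{-\delta}N$. By~\eqref{dual} we may assume $a\le b$. Since $\delta/\alpha\le1/d$ and $\lambda\ge3$, Proposition~\ref{p:line} gives $\log(N/N_0)=O(1/d+\delta/a)$. Finally, by~\eqref{g} the argument of the exponential in~\eqref{N0} is $O(\delta/a)$.
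\end{proof}

In particular, the relative error is $O(1/d)$ whenever $a$ and $b$ are at least a fixed fraction of $d$.

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{Beckner1} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. 102 (1975), 159--182.

\bibitem{Beckner2} W. Beckner, \emph{Pitt's inequality with sharp convolution estimates}, Proc. Amer. Math. Soc. 136 (2008), 1871--1885.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions}, Adv. Math. 20 (1976), 151--173.

\bibitem{BLL} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. 17 (1974), 227--237.

\bibitem{BPV} T. Bruno, M. M. Peloso and M. Vallarino, \emph{The Sobolev embedding constant on Lie groups}, Nonlinear Anal. 216 (2022), 112707.

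\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. 19 (2009), 373--405.

\bibitem{DCT} A. Dembo, T. M. Cover and J. A. Thomas, \emph{Information theoretic inequalities}, IEEE Trans. Inform. Theory 37 (1991), 1501--1518.

\bibitem{Herbst} I. W. Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. 53 (1977), 285--294.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, 2001.

\bibitem{Lu} H. Lu, \emph{Uniqueness of extremizing pairs and convergence of alternating maximization for the critical Hardy--Littlewood--Sobolev inequality}, arXiv:2611.08222.

\bibitem{MNR} J. Melbourne, P. Nayar and C. Roberto, \emph{Minimum entropy of a log-concave variable with fixed variance}, arXiv:2309.01840.

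\bibitem{OS} E. Ostrovsky and L. Sirota, \emph{Hardy--Littlewood inequalities for Riesz's potential: low bounds estimations for different powers}, arXiv:0909.5663.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Fractional integrals on $n$-dimensional Euclidean space}, J. Math. Mech. 7 (1958), 503--514.

\bibitem{Talenti} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.

\end{thebibliography}

\end{document}
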